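\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Bahri--Coron Theorem on Hyperbolic Domains: $3\le N\le5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\Subset\Hh^N$, $3\le N\le5$, be a connected $C^2$ domain whose mod $2$ homology is nonzero in some positive degree. Rana, Ruzhansky and Yang proved that $-\Delta_{\Hh}u=u^{\frac{N+2}{N-2}}$ then has a positive solution vanishing on $\partial\Omega$. We give a short proof of this theorem. We work with the dual functional on probability densities. It is superadditive, so one elementary estimate gives the energy drop in all three dimensions. The topological step uses an explicit singular chain and needs no parametrization of functions by bubbles. The same proof covers bounded nonnegative potentials on $C^1$ domains of $\R^N$, $N\le5$, and the original Bahri--Coron theorem in every dimension.
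\end{abstract}

\section{Introduction and main theorem}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain and write $p=\frac{2N}{N-2}$. The problem
\[
-\Delta v=v^{p-1},\qquad v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega
\]
is governed by the sharp Sobolev inequality $S\|v\|_p^2\le\|\nabla v\|_2^2$. Its extremals in $\R^N$ are the multiples of the bubbles
\[
U_{\eps,x}(y)=c_N\Big(\frac{\eps}{\eps^2+|y-x|^2}\Big)^{\frac{N-2}{2}},\qquad \eps>0,\quad x\in\R^N,
\]
see \cite{Aubin,Talenti}. We choose $c_N$ so that $\|U_{\eps,x}\|_p=1$. Bubbles can concentrate at any point, and Struwe \cite{Struwe} showed that this accounts for the loss of compactness of nonnegative Palais--Smale sequences.

There is no solution on a star-shaped domain \cite{Pohozaev}, although a linear term of the right sign can produce one \cite{BN}. Coron \cite{Coron} found solutions on domains with a small hole. Bahri and Coron \cite{BC} found them on every smooth domain with $H_d(\Omega;\F)\ne0$ for some $d\ge1$. Their proof compares two facts about the family of sums of $n$ bubbles. If there is no solution, topology prevents this family from being pushed below the energy of $n$ independent bubbles. For large $n$, however, the interactions put it below that energy.

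Bahri and Brezis \cite{BB} extended the method to coercive operators $-\Delta+a$ on closed manifolds of dimension $3$, $4$ and $5$. Chen and Ma \cite{CM} recently treated smooth potentials on closed manifolds of higher dimension, and Mazumdar and Ndiaye \cite{MN} treated conformal operators of higher order. For the Dirichlet problem with a potential on smooth domains of $\R^3$, see Aldawood and Ndiaye \cite{AN}.

On a bounded domain of hyperbolic space the corresponding problem is
\begin{equation}\label{eq:hyp}
-\Delta_{\Hh}u=u^{p-1},\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Stapelkamp \cite{Stapelkamp} studied it with an additional spectral parameter. A conformal change turns \eqref{eq:hyp} into
\begin{equation}\label{eq:euc}
-\Delta v+a(x)v=v^{p-1},\qquad v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega
\end{equation}
on a Euclidean domain, with $a>0$. The potential raises the energy of each bubble and so works against the interactions. Our purpose is to give a short proof of the following theorem of Rana, Ruzhansky and Yang \cite[Theorem~1.1]{RRY}.

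\begin{theorem}\label{thm:hyp}
Let $3\le N\le5$ and let $\Omega\Subset\Hh^N$ be a connected domain of class $C^2$. Suppose that $H_d(\Omega;\F)\ne0$ for some $d$ with $1\le d\le N-1$. Then \eqref{eq:hyp} has a positive weak solution in $H^1_0(\Omega;g_{\Hh})$.
\end{theorem}

We deduce it from a Euclidean statement, which also contains the theorem of \cite{BC}.

\begin{theorem}\label{thm:euc}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded connected $C^1$ domain with $H_d(\Omega;\F)\ne0$ for some $d\ge1$, and let $0\le a\in L^\infty(\Omega)$. If $N\le5$ or $a\equiv0$, then \eqref{eq:euc} has a positive weak solution in $H^1_0(\Omega)$.
\end{theorem}

The dimension enters at one point. We use $m$ bubbles of scale $\eps_m=m^{-2/(N-2)}$. At this scale their total interaction is at least a fixed constant, so it suffices that the sum of the $m$ one-bubble errors tends to zero. Table~\ref{tab} shows when this happens.

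\begin{table}[ht]
\centering\small
\begin{tabular}{@{}cccc@{}}
\toprule
Dimension & One-bubble error & Scale $\eps_m$ & Total error\\
\midrule
$N=3$ & $\eps$ & $m^{-2}$ & $m^{-1}$\\
$N=4$ & $\eps^2|\log\eps|$ & $m^{-1}$ & $m^{-1}\log m$\\
$N=5$ & $\eps^2$ & $m^{-2/3}$ & $m^{-1/3}$\\
$N\ge6$ & $\eps^2$ & $m^{-2/(N-2)}$ & does not tend to $0$\\
\bottomrule
\end{tabular}
\caption{Errors caused by a positive potential.}\label{tab}
\end{table}

The proof follows the scheme of Bahri and Coron, including their descent on the number of bubbles by a cap product and a boundary map. It differs from \cite{BC,RRY} in three ways.
\begin{enumerate}
\item The unknown is a probability density, and a test function is a convex combination of densities. The energy of such a combination is controlled by one pointwise inequality (Lemma~\ref{lem:super}) and a positive lower bound for the Green kernel. This replaces projected bubbles, Green and Robin expansions, and the separate treatment of $N=3$.
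\item The cohomology class in the cap product is extended from atomic measures to nearby densities by Tietze's theorem. This replaces bubble tubes and the selection of centers and scales by modulation.
\item The barycenter class is an explicit chain built from any singular cycle of $\Omega$, and its boundary is computed directly (Lemma~\ref{lem:chain}). This replaces Thom's realization theorem, compactified configuration spaces and the transfer.
\end{enumerate}

Several ingredients are borrowed. From \cite{RRY} we take the scale $\eps_m$, the homotopy to smaller scales, and the use of addition in $K(\F,d)$ to define a class on symmetric products. The dual method for critical problems appears in \cite{AS}, and the monotonicity of inverse iteration is well known \cite{Ercole,HL}. Lemma~\ref{lem:super} is a dual counterpart of the convexity estimates in \cite[Appendix~B]{BC}. Concentration is also measured by the distance to atomic measures in \cite{CM}. The cancellation in Lemma~\ref{lem:chain} is the one behind Cartan's divided powers. No result of \cite{BC,BB,RRY} is used in the proof.

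Section~\ref{sec:dual} sets up the dual functional, and Section~\ref{sec:PS} describes its loss of compactness. Section~\ref{sec:test} proves the energy drop. Section~\ref{sec:top} contains the topological argument. Homology and cohomology are singular, with coefficients in $\F$.

\section{Conformal formulation, Green kernel, and the dual functional}\label{sec:dual}

\subsection{Conformal formulation and Green kernel}

\begin{lemma}\label{lem:conf}
Theorem~\ref{thm:euc} implies Theorem~\ref{thm:hyp}.
\end{lemma}

\begin{proof}
In the ball model, $\overline\Omega$ is a compact subset of the open unit ball, and $g_{\Hh}=\phi^{p-2}|dx|^2$ with $\phi=(2/(1-|x|^2))^{(N-2)/2}$. This metric has scalar curvature $-N(N-1)$, so covariance of the conformal Laplacian gives
\[
(-\Delta+a)(\phi u)=\phi^{p-1}(-\Delta_{\Hh}u),\qquad a(x)=\frac{N(N-2)}{(1-|x|^2)^2}.
\]
Both $\phi$ and $a$ are smooth and positive on $\overline\Omega$. If $v\in H^1_0(\Omega)$ solves \eqref{eq:euc}, then $u=v/\phi$ belongs to $H^1_0(\Omega;g_{\Hh})$ and solves \eqref{eq:hyp}.
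\end{proof}

From now on $\Omega$, $a$ and $d$ are as in Theorem~\ref{thm:euc}. Put $L=-\Delta+a$ and $\|v\|_a^2=\int_\Omega(|\nabla v|^2+av^2)$. The inverse of $L:H^1_0(\Omega)\to H^{-1}(\Omega)$ has a symmetric Green kernel $G\ge0$. Since $\Omega$ is connected, Harnack's inequality gives
\begin{equation}\label{eq:green}
\inf_{\Omega'\times\Omega'}G>0\qquad\text{for every }\Omega'\Subset\Omega.
\end{equation}
Let $p'$ be the exponent conjugate to $p$. For $f\in L^{p'}(\Omega)$,
\begin{equation}\label{eq:dualnorm}
\iint G(x,y)f(x)f(y)\,dx\,dy=\|L^{-1}f\|_a^2
=\sup_{0\ne\varphi\in H^1_0(\Omega)}\frac{(\int f\varphi)^2}{\|\varphi\|_a^2}\le S^{-1}\|f\|_{p'}^2 .
\end{equation}

\subsection{The dual functional and inverse iteration}

Set
\[
\theta=\frac1{p'}=\frac{N+2}{2N}\in\Big(\frac12,1\Big),\qquad \gamma=2\theta=1+\frac2N .
\]
For $0\le\rho\in L^1(\Omega)$ define
\[
u_\rho=L^{-1}(\rho^\theta),\qquad
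F(\rho)=\|u_\rho\|_a^2=\iint G(x,y)\rho(x)^\theta\rho(y)^\theta\,dx\,dy .
\]
The functional $F$ is nondecreasing in $\rho$ and homogeneous of degree $\gamma$. Let $X$ be the convex set of probability densities on $\Omega$, with the $L^1$ topology. For $\rho\in X$ put
\[
E(\rho)=\big(SF(\rho)\big)^{-N/2},\qquad T\rho=\frac{u_\rho^p}{\|u_\rho\|_p^p}\in X .
\]
Both maps are continuous, because $\rho\mapsto\rho^\theta$ is continuous from $X$ to $L^{p'}$. By \eqref{eq:dualnorm}, $E\ge1$. We use the sublevels
\[
W_n=\{\rho\in X:E(\rho)<n+1\},\qquad n\ge0,
\]
so that $W_0=\varnothing$.

\begin{lemma}\label{lem:iter}
For $\rho\in X$ and $0\le s\le1$ we have $\|u_\rho\|_p\ge F(\rho)$ and
\[
F\big((1-s)\rho+sT\rho\big)\ge F(\rho)+2s\big(\|u_\rho\|_p-F(\rho)\big)+s^2\|u_{T\rho}-u_\rho\|_a^2 .
\]
In particular, $T$ is homotopic to the identity through maps that preserve every sublevel of $E$.
\end{lemma}

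\begin{proof}
Write $u=u_\rho$, $f=\rho^\theta$ and $\tilde f=(T\rho)^\theta=u^{p-1}/\|u\|_p^{p-1}$. Both $f$ and $\tilde f$ have norm one in $L^{p'}$, and H\"older's inequality gives
\[
\int\tilde fu=\|u\|_p\ge\int fu=F(\rho).
\]
By concavity, $((1-s)\rho+sT\rho)^\theta\ge(1-s)f+s\tilde f$. Since $G\ge0$, it follows that
\[
F\big((1-s)\rho+sT\rho\big)\ge\|u+s(u_{T\rho}-u)\|_a^2
=F(\rho)+2s\int(\tilde f-f)u+s^2\|u_{T\rho}-u\|_a^2 .\qedhere
\]
\end{proof}

\section{Palais--Smale decomposition and deformation of sublevels}\label{sec:PS}

Throughout this section we assume that \eqref{eq:euc} has no solution.

\subsection{Concentration and quantization}

The first lemma is a weak form of Struwe's theorem \cite{Struwe}. That theorem is usually stated for smooth domains, so we derive the lemma from two standard results.

The first is the profile decomposition \cite{Solimini,Gerard}. Let $(v_k)$ be bounded in $D^{1,2}(\R^N)$. Along a subsequence there are at most countably many nonzero $V^j\in D^{1,2}(\R^N)$, points $y^j_k$ and radii $r^j_k>0$ such that
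\begin{gather*}
(r_k^j)^{\frac{N-2}2}v_k(y_k^j+r_k^j\,\cdot)\rightharpoonup V^j,\qquad \sum_j\|\nabla V^j\|_2^2<\infty,\\
\frac{r^i_k}{r^j_k}+\frac{r^j_k}{r^i_k}+\frac{|y^i_k-y^j_k|}{r^i_k}\to\infty\qquad(i\ne j).
\end{gather*}
Moreover, with $V^j_k=(r^j_k)^{-\frac{N-2}2}V^j((\cdot-y^j_k)/r^j_k)$, the quantity $\limsup_k\|v_k-\sum_{j\le J}V^j_k\|_p$ tends to zero as $J$ exhausts the indices.

The second concerns nonzero nonnegative solutions of $-\Delta V=V^{p-1}$. There is none in $D^{1,2}_0(\Pi)$ when $\Pi$ is a half-space \cite{EL}. Those in $D^{1,2}(\R^N)$ are multiples of bubbles and satisfy $\|\nabla V\|_2^2=\|V\|_p^p=S^{N/2}$ \cite{CGS}.

\begin{lemma}\label{lem:struwe}
Let $v_k\ge0$ be bounded in $H^1_0(\Omega)$, with $Lv_k-v_k^{p-1}\to0$ in $H^{-1}(\Omega)$. Then there are $n\ge0$ and points $x_1,\dots,x_n\in\overline\Omega$, not necessarily distinct, such that along a subsequence $v_k^p\,dx\rightharpoonup S^{N/2}\sum_{j=1}^n\delta_{x_j}$ as measures on $\overline\Omega$.
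\end{lemma}

\begin{proof}
Extend $v_k$ by zero and take a profile decomposition. Fix one profile and drop its index. It is a nonzero weak limit of nonnegative functions that vanish outside $\Omega_k=(\Omega-y_k)/r_k$. Hence $r_k$ and $\dist(y_k,\Omega)/r_k$ are bounded. After a diagonal extraction, $r_k\to r$ and $y_k\to x$.

If $r>0$, then $v_k$ has a nonzero weak limit $v\ge0$ with $Lv=v^{p-1}$. By \eqref{eq:green} this limit is positive, contrary to our assumption. So $r=0$ and $x\in\overline\Omega$. Since $\partial\Omega$ is $C^1$, a subsequence of $\Omega_k$ converges locally to a set $\Pi$ which is $\R^N$ or a half-space. The profile $V$ vanishes outside $\Pi$, so it lies in $D^{1,2}_0(\Pi)$. It solves $-\Delta V=V^{p-1}$ in $\Pi$, because the rescaled potential is $O(r_k^2)$. Therefore $\Pi=\R^N$ and $\|\nabla V\|_2^2=\|V\|_p^p=S^{N/2}$.

It follows that the number $n$ of profiles is finite and that $v_k-\sum_jV^j_k\to0$ in $L^p$. The divergence of the relative parameters makes the cross terms vanish, so $v_k^p-\sum_j(V^j_k)^p\to0$ in $L^1$. Finally, $(V^j_k)^p\,dx\rightharpoonup S^{N/2}\delta_{x_j}$, where $x_j=\lim_ky_k^j$.
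\end{proof}

Let $\mathcal P$ be the set of probability measures on $\overline\Omega$. Its weak topology is induced by the norm
\[
\|\nu\|_*=\sup\Big\{\int\varphi\,d\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
\]
The inclusion $X\subset\mathcal P$ is continuous. For $n\ge1$ consider the compact set
\[
\Sigma_n=\Big\{\frac1n\sum_{i=1}^n\delta_{x_i}:\ x_1,\dots,x_n\in\overline\Omega\Big\}\subset\mathcal P .
\]

\begin{proposition}\label{prop:quant}
Let $\rho_k\in X$, and suppose that $E(\rho_k)$ and $E(T\rho_k)$ tend to the same finite limit $\ell$. Then $\ell$ is a positive integer, and a subsequence of $(\rho_k)$ converges in $\mathcal P$ to a point of $\Sigma_\ell$.
\end{proposition}

\begin{proof}
Write $u_k=u_{\rho_k}$, $f_k=\rho_k^\theta$ and $\tilde f_k=(T\rho_k)^\theta=u_k^{p-1}/\|u_k\|_p^{p-1}$. Both $F(\rho_k)=\|u_k\|_a^2$ and $F(T\rho_k)$ tend to $c=S^{-1}\ell^{-2/N}$. Lemma~\ref{lem:iter} with $s=1$ gives
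\[
\|u_k\|_p\to c,\qquad Lu_k-\tilde f_k\to0\quad\text{in }H^{-1}(\Omega).
\]
Thus $v_k=c^{-(N+2)/4}u_k$ satisfies the hypotheses of Lemma~\ref{lem:struwe}, and $\int v_k^p\to c^{-N/2}=\ell S^{N/2}$. Hence $\ell=n$, and a subsequence of $T\rho_k=v_k^p/\int v_k^p$ converges to a point of $\Sigma_n$.

It remains to compare $\rho_k$ with $T\rho_k$. The unit vectors $f_k$ and $\tilde f_k$ of $L^{p'}$ satisfy
\[
\|f_k+\tilde f_k\|_{p'}\ge\frac{\int(f_k+\tilde f_k)u_k}{\|u_k\|_p}=\frac{F(\rho_k)}{\|u_k\|_p}+1\to2 .
\]
By uniform convexity, $f_k-\tilde f_k\to0$ in $L^{p'}$. Therefore $\rho_k-T\rho_k\to0$ in $L^1$.
\end{proof}

\subsection{Deformation of sublevels}

Given $n\ge1$, an open neighborhood $O$ of $\Sigma_n$ in $\mathcal P$, and $0<\eta<1$, define open subsets of $X$ by
\begin{equation}\label{eq:sets}
Y=\{E<n+\eta\},\qquad A=\{\rho\in Y:E(T\rho)<n\},\qquad Z=Y\cap O .
\end{equation}
Then $W_{n-1}\subset A\subset Y\subset W_n$, and $T$ maps $(Y,A)$ into $(W_n,W_{n-1})$.

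\begin{corollary}\label{cor:def}
The map $H_*(Y,W_{n-1})\to H_*(W_n,W_{n-1})$ induced by inclusion is injective. If $\eta$ is small enough, then $Y=A\cup Z$.
\end{corollary}

\begin{proof}
For $\rho\in W_n$ the sequence $E(T^k\rho)$ is nonincreasing. By Proposition~\ref{prop:quant} its limit is an integer, which is at most $n$. So the increasing open sets $(T^k)^{-1}(Y)$ cover $W_n$, and every chain in $W_n$ is carried into $Y$ by some $T^k$. Hence a class in the kernel is killed by some $T^k_*$ on $H_*(Y,W_{n-1})$. But $T_*$ is the identity on this group by Lemma~\ref{lem:iter}.

If the second assertion failed, there would be densities $\rho_k\notin O$ with
\[
n\le E(T\rho_k)\le E(\rho_k)\to n .
\]
This contradicts Proposition~\ref{prop:quant}.
\end{proof}

\section{Barycenter test maps and energy estimates}\label{sec:test}

Fix a compact set $K$ and an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. For $x\in K$ and small $\eps>0$ put
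\[
\rho_{\eps,x}=\frac{\mathbf 1_{\Omega'}\,U_{\eps,x}^p}{\int_{\Omega'}U_{\eps,x}^p}\in X .
\]
This density depends continuously on $(\eps,x)$, and $\|\rho_{\eps,x}-\delta_x\|_*\to0$ uniformly on $K$ as $\eps\to0$. The positive constants $c$, $C$, $C_0$ below depend only on $\Omega$, $a$, $K$ and $\Omega'$. In particular, they do not depend on the number of bubbles.

\subsection{Single bubbles and their sums}

\begin{lemma}\label{lem:one}
Let $x,x'\in K$ and $r>0$. For small $\eps$, uniformly in $x$ and $x'$,
\begin{gather}
SF(\rho_{\eps,x})\ge1-e(\eps),\qquad\text{where }e(\eps)=C_0\,\eps^{\frac{2(N-2)}3},\label{eq:one}\\
\rho_{\eps,x'}\ge\exp(-2N|x-x'|/\eps)\,\rho_{\eps,x},\label{eq:close}\\
c_r\,\eps^{\frac{N-2}2}\le\int_{B(x,r\eps)}\rho_{\eps,x}^\theta\le\int_\Omega\rho_{\eps,x}^\theta\le C\eps^{\frac{N-2}2},\label{eq:mass}
\end{gather}
where $c_r>0$ may also depend on $r$.
\end{lemma}

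\begin{proof}
Choose $\chi\in C_c^\infty(\Omega')$ with $0\le\chi\le1$ and $\chi=1$ near $K$, and put $\varphi=\chi U_{\eps,x}$. On $\Omega\cap\{\chi\ne1\}$, both $U_{\eps,x}$ and its gradient are $O(\eps^{(N-2)/2})$. Hence
\[
\int\rho_{\eps,x}^\theta\varphi\ge\int\chi U_{\eps,x}^p\ge1-C\eps^N,\qquad
\int|\nabla\varphi|^2\le S+C\eps^{N-2}.
\]
The term $\int a\varphi^2$ vanishes if $a\equiv0$. For $N=3,4,5$, radial integration shows that it is $O(\eps)$, $O(\eps^2|\log\eps|)$ and $O(\eps^2)$, respectively. All these errors are $O(\eps^{2(N-2)/3})$, so \eqref{eq:dualnorm} gives \eqref{eq:one}.

Next,
\[
|\nabla_x\log U_{\eps,x}^p(y)|=\frac{2N|y-x|}{\eps^2+|y-x|^2}\le\frac N\eps .
\]
Applying this to the numerator and the denominator of $\rho_{\eps,x}$ gives \eqref{eq:close}. Finally, \eqref{eq:mass} follows by scaling, since $U_{1,0}^{p-1}$ is integrable and $\int_{\Omega'}U_{\eps,x}^p\to1$.
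\end{proof}

Let $g=\inf_{\Omega'\times\Omega'}G$, which is positive by \eqref{eq:green}.

\begin{lemma}\label{lem:super}
Let $\rho=\sum_{i=1}^n\rho_i$, where the $\rho_i$ are nonnegative, integrable and zero outside $\Omega'$. Then
\begin{equation}\label{eq:super}
F(\rho)-\sum_iF(\rho_i)\ \ge\ g\bigg[\Big(\int\rho^\theta\Big)^2-\sum_i\Big(\int\rho_i^\theta\Big)^2\bigg]\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and $2\theta\ge1$ give
\[
\rho(x)^\theta\rho(y)^\theta\ge\Big(\sum_i\sqrt{\rho_i(x)\rho_i(y)}\Big)^{2\theta}\ge\sum_i\rho_i(x)^\theta\rho_i(y)^\theta .
\]
Multiply the difference of the outer terms by $G(x,y)\ge g$ and integrate over $\Omega'\times\Omega'$.
\end{proof}

Let $\Delta^{n-1}=\{t\in[0,1]^n:\sum_it_i=1\}$, and let
\[
M_n=(\Delta^{n-1}\times K^n)/\mathfrak S_n
\]
be the space of unordered $n$-tuples of weighted points. Points of weight zero are kept, and points may coincide. Let $\partial M_n$ and $\partial^2M_n$ be the subsets where at least one and at least two weights vanish. Thus $M_1=K$ and $\partial M_1=\varnothing$. The test map is
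\[
\Phi_n^\eps:M_n\to X,\qquad \Phi^\eps_n[t,x]=\sum_{i=1}^nt_i\rho_{\eps,x_i}.
\]

The function $h(s)=s^\gamma-1-\gamma(s-1)$ is nonnegative on $[0,\infty)$, and is positive and decreasing on $[0,1)$. For $t\in\Delta^{n-1}$,
\begin{equation}\label{eq:weights}
\sum_i(nt_i)^\gamma=n+\sum_ih(nt_i)\ge n .
\end{equation}
Lemma~\ref{lem:super} and \eqref{eq:one} give $SF(\Phi^\eps_n[t,x])\ge(1-e(\eps))\sum_it_i^\gamma$. For small $\eps$ and all $n$, this reads
\begin{equation}\label{eq:upper}
E(\Phi_n^\eps[t,x])\le n\,\big(1-e(\eps)\big)^{-N/2}\Big(1+\frac1n\sum_ih(nt_i)\Big)^{-N/2}.
\end{equation}

\subsection{The energy drop}

Recall that $\eps_m=m^{-2/(N-2)}$. Thus $\eps_m^{(N-2)/2}=1/m$ and $m\,e(\eps_m)=C_0m^{-1/3}\to0$.

\begin{proposition}\label{prop:drop}
For all sufficiently large $m$:
\begin{enumerate}
\item[\rm(i)] $\Phi_n^\eps(M_n)\subset W_n$ whenever $1\le n\le m$ and $0<\eps\le\eps_m$;
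\item[\rm(ii)] $\Phi_m^{\eps_m}(M_m)\subset W_{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:upper}, whose right side is at most $n+Cm\,e(\eps_m)$.

For (ii), write $\eps=\eps_m$, $e=e(\eps_m)$, $s_i=mt_i$, $\rho_i=\rho_{\eps,x_i}$ and $\rho=\sum_is_i\rho_i$. By homogeneity, the assertion is that $SF(\rho)>m$. Fix $r>0$ so small that $\lambda=\exp(-4Nr)$ satisfies $\gamma\lambda>1$. There are three cases.

\emph{Case 1: some $s_i\le1/2$.} By \eqref{eq:super}, \eqref{eq:one} and \eqref{eq:weights},
\[
SF(\rho)\ge(1-e)\big(m+h(1/2)\big).
\]

\emph{Case 2: all $s_i>1/2$, and $|x_i-x_j|\le2r\eps$ for some $i\ne j$.} We may assume $s_i\ge s_j$. By \eqref{eq:close}, $s_i\rho_i+s_j\rho_j\ge(s_i+\lambda s_j)\rho_i$. By convexity,
\[
(s_i+\lambda s_j)^\gamma\ge s_i^\gamma+\gamma\lambda s_i^{\gamma-1}s_j\ge s_i^\gamma+s_j^\gamma+(\gamma\lambda-1)2^{-\gamma}.
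\]
Replace these two terms of $\rho$ by $(s_i+\lambda s_j)\rho_i$, which does not increase $F$. Applying \eqref{eq:super}, \eqref{eq:one} and \eqref{eq:weights} to the resulting sum, we get
\[
SF(\rho)\ge(1-e)\big(m+(\gamma\lambda-1)2^{-\gamma}\big).
\]

\emph{Case 3: all $s_i>1/2$, and the balls $B(x_i,r\eps)$ are disjoint.} By \eqref{eq:mass}, each ball contributes at least $2^{-\theta}c_r/m$ to $\int\rho^\theta$. Hence $\int\rho^\theta\ge2^{-\theta}c_r$, while $\int\rho_i^\theta\le C/m$. The first inequality in \eqref{eq:super} now gives
\[
SF(\rho)\ge\sum_is_i^\gamma\,(1-e-Cm^{-2})+Sg\,2^{-\gamma}c_r^2\ge m(1-e-Cm^{-2})+Sg\,2^{-\gamma}c_r^2 .
\]

Since $me\to0$, each case gives $SF(\rho)\ge m+c-o(1)$ as $m\to\infty$, uniformly on $M_m$.
\end{proof}

\section{Topological argument and proof of the main theorem}\label{sec:top}

\subsection{The barycenter class}

The inclusion $\Omega\subset\overline\Omega$ is a homotopy equivalence, since $\overline\Omega$ is a compact manifold with boundary. So there are a singular $d$-cycle $z$ in $\Omega$ and a class $\omega\in H^d(\overline\Omega)$ with $\langle\omega,z\rangle=1$. From now on $K$ is the union of the images of the simplices of $z$.

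We use the shuffle cross product of singular chains \cite{EM}. The product of a $k$-simplex and an $l$-simplex is the sum of the simplices in the standard triangulation of $\Delta^k\times\Delta^l$. They are indexed by the monotone lattice paths from $(0,0)$ to $(k,l)$. This product is natural and associative, and satisfies the Leibniz rule.

Let $\sigma_n$ be the affine singular simplex in $\Delta^{n-1}$ with vertices
\[
b_i=(\underbrace{1/i,\dots,1/i}_{i},0,\dots,0),\qquad 1\le i\le n.
\]
Its image is the chamber $t_1\ge\dots\ge t_n$. With $q:\Delta^{n-1}\times K^n\to M_n$ the quotient map, define
\[
\mu_n=q_\#(\sigma_n\times\underbrace{z\times\dots\times z}_{n}).
\]
Thus $\mu_1=z$. For $n\ge2$, let
\[
j:(M_{n-1}\times K,\ \partial M_{n-1}\times K)\to(\partial M_n,\ \partial^2M_n)
\]
be the map that adds a point with weight zero.

\begin{lemma}\label{lem:chain}
For $n\ge2$ we have $\partial\mu_n=j_\#(\mu_{n-1}\times z)$. In particular, $\mu_n$ defines a class $[\mu_n]\in H_*(M_n,\partial M_n)$ for every $n\ge1$.
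\end{lemma}

\begin{proof}
Since $d\ge1$, each lattice path in $z\times z$ has a first step. Let $w$ be the sum of the terms whose first step is horizontal. Exchanging the factors of $K\times K$ reflects the paths, so $z\times z=w+w'$, where $w'$ is the image of $w$ under the exchange.

As $z$ is a cycle, $\partial\mu_n$ is the sum of the chains $q_\#(\sigma\times z\times\dots\times z)$ over the facets $\sigma$ of $\sigma_n$. For $i<n$, the facet opposite $b_i$ lies in $\{t_i=t_{i+1}\}$. There $q$ is invariant under the exchange of $x_i$ and $x_{i+1}$. So $w$ and $w'$, placed in these two factors, give equal contributions, which cancel mod $2$. The facet opposite $b_n$ is $\sigma_{n-1}$, lying in $\{t_n=0\}$. It contributes $j_\#(\mu_{n-1}\times z)$.
\end{proof}

Let $\mathcal K$ be an Eilenberg--Mac\,Lane complex $K(\F,d)$ that is an abelian topological group \cite{Milnor}, and let $\iota\in H^d(\mathcal K)$ be its fundamental class. Since $\mathcal K$ is $(d-1)$-connected, the K\"unneth formula shows that addition pulls $\iota$ back to $\iota\times1+1\times\iota$. Choose $\kappa:\overline\Omega\to\mathcal K$ with $\kappa^*\iota=\omega$, and define continuous maps
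\begin{align*}
\zeta_n&:M_n\to\Sigma_n,&\zeta_n[t,x]&=\frac1n\sum_i\delta_{x_i},\\
\kappa_n&:\Sigma_n\to\mathcal K,&\kappa_n\Big(\frac1n\sum_i\delta_{x_i}\Big)&=\sum_i\kappa(x_i).
\end{align*}
The classes $\omega_n=(\kappa_n\zeta_n)^*\iota\in H^d(M_n)$ satisfy
\begin{equation}\label{eq:additive}
\omega_1=\omega|_K,\qquad j^*\omega_n=\omega_{n-1}\times1+1\times\omega .
\end{equation}

Fix $m$ as in Proposition~\ref{prop:drop}. For $1\le n\le m$ and $0<\eps\le\eps_m$, part (i) of that proposition shows that $\Phi_n^\eps$ maps $(M_n,\partial M_n)$ into $(W_n,W_{n-1})$. If $n\ge2$, it also maps $\partial^2M_n$ into $W_{n-2}$. Varying $\eps$ is a homotopy of pairs, so the classes
\[
\beta_n=(\Phi_n^\eps)_*[\mu_n],\qquad \beta_n'=(\Phi_n^\eps)_*\big(\omega_n\frown[\mu_n]\big)
\qquad\text{in }H_*(W_n,W_{n-1})
\]
do not depend on $\eps$. Let $\partial_*$ denote the connecting homomorphism of a triple.

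\begin{lemma}\label{lem:descent}
We have $\beta_1'\ne0$. For $2\le n\le m$, we have $\partial_*\beta_n'=\beta_{n-1}$ in $H_*(W_{n-1},W_{n-2})$.
\end{lemma}

\begin{proof}
The class $\omega\frown[z]\in H_0(K)$ has augmentation $\langle\omega,z\rangle=1$. So does its image $\beta_1'\in H_0(W_1)$, which is therefore nonzero.

Let $n\ge2$. Lemma~\ref{lem:chain}, \eqref{eq:additive} and the compatibility of cap and cross products \cite[Chapter~VII]{Dold} give, in $H_*(\partial M_n,\partial^2M_n)$,
\begin{align*}
\partial_*\big(\omega_n\frown[\mu_n]\big)&=\omega_n\frown j_*\big([\mu_{n-1}]\times[z]\big)\\
&=j_*\Big(\big(\omega_{n-1}\frown[\mu_{n-1}]\big)\times[z]+[\mu_{n-1}]\times\big(\omega\frown[z]\big)\Big).
\end{align*}
Now apply $(\Phi_n^\eps)_*$. We have $\Phi_n^\eps\circ j=\Phi_{n-1}^\eps\circ\pi$, where $\pi:M_{n-1}\times K\to M_{n-1}$ is the projection. The map $\pi_*$ kills the first summand, because $[z]$ has positive degree. It sends the second summand to $[\mu_{n-1}]$.
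\end{proof}

\subsection{Localization of the cap product}

\begin{proposition}\label{prop:cap}
Assume that \eqref{eq:euc} has no solution, and let $1\le n\le m$. If $\beta_n=0$, then $\beta_n'=0$.
\end{proposition}

\begin{proof}
The compact set $\kappa_n(\Sigma_n)$ lies in a finite subcomplex of $\mathcal K$, and a finite complex is a Euclidean neighborhood retract \cite[Appendix]{Hatcher}. By Tietze's theorem, $\kappa_n$ therefore extends continuously to
\[
O=\{\nu\in\mathcal P:\dist(\nu,\Sigma_n)<3\tau\}
\]
for some $0<\tau<1$. Let $\xi\in H^d(O)$ be the pullback of $\iota$ by the extension, so that $\zeta_n^*\xi=\omega_n$. Take $Y$, $A$ and $Z$ as in \eqref{eq:sets}, with $\eta$ so small that $Y=A\cup Z$ (Corollary~\ref{cor:def}).

We move the weights toward $b_n=(1/n,\dots,1/n)$ by setting
\[
\Psi_s[t,x]=\Phi_n^\eps\big[(1-s)b_n+st,\ x\big],\qquad\tau\le s\le1 .
\]
On $\partial M_n$, one of the new weights is at most $(1-\tau)/n$. So \eqref{eq:upper} gives, as $\eps\to0$ and uniformly in $s$,
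\[
E\circ\Psi_s\le n+o(1)\ \text{ on }M_n,\qquad
E\circ\Psi_s\le n\Big(1+\frac{h(1-\tau)}n\Big)^{-N/2}+o(1)\ \text{ on }\partial M_n .
\]
Moreover, $\|\Psi_\tau-\zeta_n\|_*\le2\tau+o(1)$ uniformly on $M_n$. Fix $\eps\le\eps_m$ so small that every $\Psi_s$ maps $(M_n,\partial M_n)$ into $(Y,W_{n-1})$ and that $\|\Psi_\tau-\zeta_n\|_*<3\tau$. The map $\Psi=\Psi_\tau$ then has three properties.
\begin{itemize}
\item It is homotopic to $\Psi_1=\Phi_n^\eps$ as a map of pairs into $(W_n,W_{n-1})$.
\item It maps $(M_n,\partial M_n)$ into $(Z,Z\cap A)$.
\item It is joined to $\zeta_n$ by segments in $O$, and hence $\Psi^*\xi=\omega_n$.
\end{itemize}

Suppose that $\beta_n=0$, that is, $\Psi_*[\mu_n]=0$ in $H_*(W_n,W_{n-1})$. By Corollary~\ref{cor:def}, $\Psi_*[\mu_n]$ vanishes in $H_*(Y,W_{n-1})$, and hence in $H_*(Y,A)$. The open sets $A$ and $Z$ cover $Y$, so by excision it vanishes in $H_*(Z,Z\cap A)$. The class $\xi$ is defined on $Z$, and we obtain
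\[
\Psi_*\big(\omega_n\frown[\mu_n]\big)=\xi\frown\Psi_*[\mu_n]=0\qquad\text{in }H_*(Z,Z\cap A).
\]
Finally, apply $T:(Z,Z\cap A)\to(W_n,W_{n-1})$. By Lemma~\ref{lem:iter}, $T\circ\Psi$ is homotopic to $\Psi$, and hence to $\Phi_n^\eps$, as a map of pairs into $(W_n,W_{n-1})$. Therefore $\beta_n'=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:euc} and~\ref{thm:hyp}]
Suppose that \eqref{eq:euc} has no solution. Proposition~\ref{prop:drop}(ii) gives $\beta_m=0$. If $\beta_n=0$ for some $2\le n\le m$, then $\beta_n'=0$ by Proposition~\ref{prop:cap}, and so $\beta_{n-1}=0$ by Lemma~\ref{lem:descent}. Hence $\beta_1=0$. Proposition~\ref{prop:cap} now gives $\beta_1'=0$, which contradicts Lemma~\ref{lem:descent}. This proves Theorem~\ref{thm:euc}, and Theorem~\ref{thm:hyp} follows from Lemma~\ref{lem:conf}.
\end{proof}

\end{document}
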